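\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Fsf}{\mathsf{F}}
\newcommand{\Asf}{\mathsf{A}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}

\begin{document}

\title{An elementary proof of Schreier growth gaps for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the alternating full group of a minimal expansive Cantor action of growth $f(n)$, or let $G$ be a Houghton group and $f(n)=n$. Le Boudec, Matte Bon and Salo proved that if $H$ is a non-trivial finitely generated group, then all faithful actions of $G\ast H$ have growth at least $nf(n)$. Their proof rests on the classification of the confined subgroups of $G$. We give a short proof of both theorems by direct counting, with no classification of subgroups or of actions. The main observation is that in an action of small growth, suitable commuting simple subgroups must have disjoint supports.
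\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a fixed finite symmetric generating set. Write $|g|$ for the word length of $g\in G$, and $G[n]$ for the set of elements of length at most $n$. The \textbf{growth} of a $G$-set $X$, transitive or not, is
\[\vol_{G,X}(n)=\max_{x\in X}|G[n]\,x|.\]
All growth functions below are positive and non-decreasing. For such functions, $f_1\preccurlyeq f_2$ means that $f_1(n)\le Cf_2(Cn)$ for some integer $C$ and all $n\ge1$. It suffices to check this for large $n$, and two such relations can be multiplied. In the terminology of \cite{LM-solv}, the group $G$ has a \textbf{Schreier growth gap} $f(n)$ if $\vol_{G,X}\succcurlyeq f$ whenever $X$ is faithful. This property is independent of the generating set, and passes to finitely generated overgroups.

Le Boudec, Matte Bon and Salo showed that if two groups have faithful actions of growth $\preccurlyeq f(n)$, then their free product has one of growth $\preccurlyeq nf(n)$ \cite[Proposition 1.2]{LMS}. Their main theorems say that the factor $n$ is needed in general.

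\subsection{The main results}

The purpose of this note is to give a simpler proof of those theorems, in their original generality. The first concerns alternating full groups, whose definition is recalled in \S\ref{s-full}.

\begin{thm}[{\cite[Theorem 1.4]{LMS}}]\label{t-full}
Let $\Gcal$ be a finitely generated group acting minimally and expansively on a Cantor space $Z$, with growth $f=\vol_{\Gcal,Z}$ and alternating full group $G$. If $H$ is finitely generated and non-trivial, then $G\ast H$ has a Schreier growth gap $nf(n)$.
\end{thm}

The second concerns the Houghton group $H_r$, which consists of the permutations of a bouquet of $r$ discrete rays that translate each ray along itself outside a finite set. Its defining action has linear growth.

\begin{thm}[{\cite[Theorem 1.5]{LMS}}]\label{t-Houghton}
If $r\ge2$ and $H$ is finitely generated and non-trivial, then $H_r\ast H$ has a Schreier growth gap $n^2$.
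\end{thm}

\subsection{Outline of the proof of Theorems \ref{t-full} and \ref{t-Houghton}}

The only earlier proof that we know is the one in \cite{LMS}. It starts from two classifications of confined subgroups, one for full groups \cite[Theorem 6.1]{MB} and one for groups containing the finitary alternating group \cite[Proposition 3.7]{LM-ht}. These are used to describe the stabilisers in a $G$-set of small growth, and then to compare its Schreier graph with that of the defining action. For full groups the comparison uses Baire generic points and semi-continuity in the Chabauty space.

We use only one property of a $G$-set $X$ with $\vol_{G,X}\not\succcurlyeq f^2$, namely that certain $3$-cycles with disjoint supports in the defining action still have disjoint supports in $X$. This can be proved directly. Roughly speaking, if two commuting simple subgroups each have a gap $f$, then a point moved by both produces growth $f^2$ (Lemma \ref{l-commuting}). The required gaps have short proofs (Propositions \ref{p-Houghton} and \ref{p-full}). Disjointness then gives an element of bounded displacement whose support has about $f(n)$ disjoint translates by elements of length $O(n)$. In a faithful action of $G\ast H$, this support contains $n$ points of a ball of radius $O(n)$, and their translates are the desired $nf(n)$ points (Proposition \ref{p-criterion}).

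The way of finding these $n$ points, along an orbit of a commutator, is taken from \cite[Proposition 3.2]{LMS}, as is the use of $3$-cycles with small support. Commuting subgroups also appear in \cite[Corollary 3.13]{LMS}, where they are applied after the classification, to the action on finite subsets of $Z$. Proposition \ref{p-full} is a version of the growth gap that Matte Bon obtained from confined subgroups in \cite{MB}. Our proof of it shares with the commutator lemma of \cite{LM-comm} the classical device of moving an open set off itself, but replaces the commutator calculations by a comparison of stabilisers. We do not recover the finer description of actions of small growth in \cite[Proposition 3.8 and Corollary 3.13]{LMS}.

Apart from textbook facts about alternating groups, the only result used without proof is Nekrashevych's theorem that the group $G$ in Theorem \ref{t-full} is finitely generated \cite[Theorem 1.2]{Nek}. It is needed for the statement to make sense, and is our only use of expansivity.

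\section{Commuting subgroups}

Let $G$ be a finitely generated group. For a subgroup $A\le G$, not necessarily finitely generated, and an $A$-set $Y$, put
\[A[n]=A\cap G[n],\qquad v_{A,Y}(n)=\max_{y\in Y}|A[n]\,y|.\]
Thus lengths are always measured in $G$. We have $v_{A,Y}(n)\le |A[n]|$, with equality if some point of $Y$ has trivial stabiliser. We write $\St_A(y)$ for the stabiliser of $y$, and say that $A$ \textbf{moves} $y$ if $\St_A(y)\ne A$.

\begin{defin}
The subgroup $A$ has \textbf{relative gap} $f$ if $v_{A,Y}\succcurlyeq f$ for every set $Y$ on which $A$ acts non-trivially.
\end{defin}

\begin{lem}\label{l-commuting}
Let $A,B\le G$ be subgroups with relative gap $f$ that centralise each other. Assume that $B$ is simple and $|B[n]|\succcurlyeq f(n)^2$. If a point $x$ of a $G$-set $X$ is moved by both $A$ and $B$, then $\vol_{G,X}\succcurlyeq f^2$.
\end{lem}

\begin{proof}
Let $O=Ax$. Suppose first that $B$ preserves $O$. An element of $B$ that fixes $x$ fixes all of $O$, so $\St_B(x)$ is the kernel of the action of $B$ on $O$. It is a proper normal subgroup, hence trivial, and $\vol_{G,X}(n)\ge|B[n]|\succcurlyeq f(n)^2$.

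Otherwise $B$ acts non-trivially on $Y=\{bO: b\in B\}$. The members of $Y$ are pairwise disjoint $A$-orbits, each isomorphic to $O$ as an $A$-set. Given $n$, choose $O'\in Y$ with $v_{B,Y}(n)$ distinct translates under $B[n]$, and then $y\in O'$ with $|A[n]\,y|=v_{A,O}(n)$. The set $B[n]A[n]\,y$ has at least $v_{A,O}(n)$ points in each of these translates. Hence
\[\vol_{G,X}(2n)\ge v_{A,O}(n)\,v_{B,Y}(n)\succcurlyeq f(n)^2.\qedhere\]
\end{proof}

\section{Schreier growth gaps for free products}

Throughout this section $H$ is a non-trivial finitely generated group, and $L=G\ast H$ is generated by the union of the generating sets of $G$ and $H$. If $g$ acts on a set $X$, its \textbf{support} $\supp_X(g)$ is the set of points that it does not fix. Note that $\supp_X(\gamma g\gamma^{-1})=\gamma\supp_X(g)$.

\subsection{A criterion}

\begin{prop}\label{p-criterion}
Let $X$ be a faithful $L$-set, and let $g\in G\setminus\{1\}$ satisfy $gx\in G[D]\,x$ for all $x\in X$. If $\gamma_1,\dots,\gamma_m\in G[n]$ and the sets $\gamma_i\supp_X(g)$ are pairwise disjoint, then
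\[\vol_{L,X}\big((4D+5)n\big)\ge nm.\]
\end{prop}

\begin{proof}
Put $\Sigma=\supp_X(g)$, and let $t\ne1$ be a generator of $H$. The element $h=gtg^{-1}t^{-1}$ has infinite order. It is supported in $\Sigma\cup t\Sigma$, and displaces each point by at most $2D+2$ in the Schreier graph of $L$. Since $h^{(2n)!}$ acts non-trivially, there is $x\in X$ such that $x,hx,\dots,h^{2n-1}x$ are distinct. These points lie in $\Sigma\cup t\Sigma$, so $n$ of them lie in $\Sigma$ or $n$ of them lie in $t\Sigma$. Applying $t^{-1}$ in the second case, we obtain a set $E\subset\Sigma$ of $n$ points within distance $(4D+4)n$ of $x$. The $m$ sets $\gamma_iE$ are pairwise disjoint and lie within distance $(4D+5)n$ of $x$.
\end{proof}

\subsection{Houghton groups}\label{s-Houghton}

As $H_r\ast H$ contains $H_2\ast H$, it suffices to treat $G=H_2$. This is the group of permutations of $\Z$ generated by $s\colon i\mapsto i+1$ and $\tau=(0\ 1)$. The element $\sigma=\tau s$ fixes $0$ and sends $k$ to $k+1$ for $k\ge1$, so
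\[(i\ \ i+k)=s^i\sigma^{k-1}\tau\sigma^{1-k}s^{-i}\qquad(i\in\Z,\ k\ge1).\]
Thus every transposition of $\{-n,\dots,n\}$ has length at most $10n$. Let $A$ and $B$ be the groups of finitely supported even permutations of the positive and of the negative integers. They are simple and centralise each other. Counting $3$-cycles gives $|B[20n]|\ge\binom n3$, so $|B[n]|\succcurlyeq n^2$.

We use the classical fact that a transitive group of permutations of $\{1,\dots,n\}$ generated by $3$-cycles is $\Alt(n)$. It follows by adding the generators one at a time: if $|E|\ge3$, then $\Alt(E)$ and a $3$-cycle whose support $T$ meets $E$ generate $\Alt(E\cup T)$.

\begin{prop}\label{p-Houghton}
The subgroups $A$ and $B$ have relative gap $n$.
\end{prop}

\begin{proof}
We treat $A$; the proof for $B$ is the same with signs changed. Let $y$ be a point of an $A$-set that is moved by $A$. For all large $n$ it is moved by $\Alt(n)$. The $3$-cycles of $\{1,\dots,n\}$ that fix $y$ therefore generate an intransitive group, which has an orbit $E\subset\{1,\dots,n\}$ with $|E|\le n/2$. Fix $u\in E$, and for $i\in\{1,\dots,n\}\setminus E$ put $a_i=(1\ 2)(u\ i)\in A[20n]$. If $i\ne j$, then $a_j^{-1}a_i=(u\ j)(u\ i)$ is a $3$-cycle that does not preserve $E$, so it does not fix $y$. Hence the points $a_iy$ are distinct, and $|A[20n]\,y|\ge n/2$.
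\end{proof}

\begin{proof}[Proof of Theorem \ref{t-Houghton}]
Let $X$ be a faithful $L$-set. If some point is moved by both $A$ and $B$, then Lemma \ref{l-commuting} gives $\vol_{L,X}(n)\ge\vol_{G,X}(n)\succcurlyeq n^2$. Otherwise let $g=(1\ 2\ 3)\in A$ and $\Sigma=\supp_X(g)$. For $k\ge1$ we have $s^{-4k}gs^{4k}\in B$, so $s^{-4k}\Sigma\cap\Sigma=\varnothing$. Thus the translates of $\Sigma$ by the $n$ elements $s^4,s^8,\dots,s^{4n}$ of $G[4n]$ are pairwise disjoint. Proposition \ref{p-criterion}, with $D=|g|$, gives $\vol_{L,X}(n)\succcurlyeq n^2$.
\end{proof}

\subsection{Topological full groups}\label{s-full}

Let $\Gcal$, $Z$ and $f$ be as in Theorem \ref{t-full}. The \textbf{topological full group} $\Fsf$ consists of the homeomorphisms of $Z$ that agree near each point with some element of $\Gcal$. An element $c\in\Fsf$ is a \textbf{$3$-cycle with base} $V$ if $V$ is non-empty and clopen, $c^3=1$, and $\supp_Z(c)=V\sqcup cV\sqcup c^2V$. For a clopen set $W\subset V$, let $c_W$ be equal to $c$ on $W\cup cW\cup c^2W$ and to the identity elsewhere. It is again a $3$-cycle, unless $W$ is empty.

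For a non-empty clopen set $U$, let $\Asf_U$ be the group generated by the $3$-cycles supported in $U$. The \textbf{alternating full group} is $G=\Asf_Z$.

By minimality, every $\Gcal$-orbit has infinitely many points in $U$. Suppose that $\gamma_1z,\dots,\gamma_dz$ are distinct points of $U$, where $z\in Z$ and $\gamma_i\in\Fsf$. If $W$ is a non-empty clopen subset of a small enough neighbourhood of $z$, then the sets $\gamma_iW$ are disjoint and contained in $U$. Permuting them by the maps $\gamma_j\gamma_i^{-1}$ defines an embedding
\begin{equation}\label{e-alt}
\Alt(d)\hookrightarrow\Asf_U.
\end{equation}

The next two lemmas are standard, and we include proofs for completeness. The first, with its proof, is essentially \cite[Theorem 4.1]{Nek}. For the second, compare \cite[Corollary 2.3.4]{Nek-hyp}.

\begin{lem}\label{l-simple}
For every non-empty clopen set $U$, the group $\Asf_U$ is infinite and simple.
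\end{lem}

\begin{proof}
It is infinite by \eqref{e-alt}. Let $N$ be a normal subgroup containing an element $p\ne1$, and choose a non-empty clopen set $U'\subset U$ disjoint from $pU'$. For $a,b\in\Asf_{U'}$ we have $[a,b]=[[a,p],b]\in N$.

Let $c$ be a $3$-cycle supported in $U$, with base $V$, and let $z\in V$. Apply \eqref{e-alt} to $z,cz,c^2z$ and four other points of the orbit of $z$ lying in $U'$. For every non-empty clopen $W$ in a small neighbourhood of $z$, we obtain a copy of $\Alt(7)$ in $\Asf_U$ that contains $c_W$ and a non-abelian subgroup of $\Asf_{U'}$. This copy meets $N$ non-trivially, so it lies in $N$. By compactness $V$ has a finite partition into such sets $W$, and $c=\prod c_W\in N$. Hence $N=\Asf_U$.
\end{proof}

\begin{lem}\label{l-natural}
For every non-empty clopen set $U$, we have $v_{\Asf_U,U}\succcurlyeq f$ and $|\Asf_U[n]|\succcurlyeq f(n)^2$.
\end{lem}

\begin{proof}
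If $\gamma\in\Gcal$ and $z\in U\cap\gamma^{-1}U$, then some element of $\Asf_U$ agrees with $\gamma$ near $z$. When $\gamma z\ne z$ this follows from \eqref{e-alt} with $d=3$. When $\gamma z=z$, choose $\delta\in\Gcal$ with $\delta z\in U\setminus\{z\}$, and apply the first case to both factors of $\gamma=(\gamma\delta^{-1})\delta$.

By minimality and compactness there are an integer $R$ and a map $\pi\colon Z\to U$ with $\pi(z)\in\Gcal[R]\,z$ for all $z$. The finitely many sets $U\cap\gamma^{-1}U$ with $\gamma\in\Gcal[2R+1]$ are compact. So the previous paragraph gives a constant $C$ such that
\[U\cap\Gcal[2R+1]\,z\subset\Asf_U[C]\,z\qquad\text{for all }z\in U.\]
Applying $\pi$ to the successive vertices of a path in the Schreier graph of $\Gcal$, we obtain $\pi(\Gcal[n]\,z)\subset\Asf_U[Cn]\,\pi(z)$ for all $z\in Z$. The fibres of $\pi$ have at most $|\Gcal[R]|$ points, so $f(n)\le|\Gcal[R]|\,v_{\Asf_U,U}(Cn)$.

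For the second claim, split $U$ into two non-empty clopen sets $V,W$. Since $\Asf_V\times\Asf_W\le\Asf_U$, the first claim gives $|\Asf_U[2n]|\ge|\Asf_V[n]|\,|\Asf_W[n]|\succcurlyeq f(n)^2$.
\end{proof}

If $m=v_{\Asf_U,U}(n)$, then some point of $U$ has $m$ distinct images under $\Asf_U[n]$. Taking a small clopen neighbourhood $W\subset U$ of this point, we obtain
\begin{equation}\label{e-translates}
\gamma_1,\dots,\gamma_m\in\Asf_U[n]\quad\text{such that}\quad\gamma_1W,\dots,\gamma_mW\text{ are pairwise disjoint.}
\end{equation}

\begin{prop}\label{p-full}
For every non-empty clopen set $U$, the subgroup $\Asf_U$ has relative gap $f$.
\end{prop}

\begin{proof}
Let $\Asf_U$ act non-trivially on $Y$. By Lemma \ref{l-simple} the action is faithful. If $\St_{\Asf_W}(y)$ is trivial for some $y\in Y$ and some non-empty clopen $W\subset U$, then $v_{\Asf_U,Y}(n)\ge|\Asf_W[n]|\succcurlyeq f(n)$ by Lemma \ref{l-natural}. Assume that this never happens. By the same lemma, it is enough to show that $v_{\Asf_U,Y}(n)\ge v_{\Asf_U,U}(n)$ for every $n$.

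Take $m$, $W$ and $\gamma_i$ as in \eqref{e-translates}. Put $K=\Asf_W$ and $P=\{\gamma_j^{-1}\gamma_i: i\ne j\}$, and choose $y\in Y$ moved by $K$. Then $\St_K(y)$ is a proper non-trivial subgroup of the infinite simple group $K$. It has infinitely many conjugates, because $K$ acts on them non-trivially, hence faithfully. Since $P$ is finite, we can choose $a\in K$ with
\[\St_K(ay)=a\St_K(y)a^{-1}\ne\St_K(py)\qquad\text{for all }p\in P.\]
For $p\in P$ the element $pap^{-1}$ is supported in $pW$, which is disjoint from $W$, so it centralises $K$. Therefore
\[\St_K(pay)=\St_K\big((pap^{-1})\,py\big)=\St_K(py)\ne\St_K(ay).\]
In particular $pay\ne ay$ for all $p\in P$. This says that the $m$ points $\gamma_iay$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-full}]
Let $X$ be a faithful $L$-set. The $\Gcal$-orbits in $Z$ are infinite, so $f(n)\ge n$, and we may assume that $\vol_{G,X}\not\succcurlyeq f^2$. By Lemmas \ref{l-simple} and \ref{l-natural} and Proposition \ref{p-full}, Lemma \ref{l-commuting} applies to $\Asf_U$ and $\Asf_V$ whenever $U,V$ are disjoint non-empty clopen sets. Consequently
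\begin{equation}\label{e-disjoint}
\text{$3$-cycles with disjoint supports in $Z$ have disjoint supports in $X$.}
\end{equation}

Fix a $3$-cycle $c$ with base $U$, and put $D=|c|$. Given $n$, take $m=v_{\Asf_U,U}(n)$, $W$ and $\gamma_i$ as in \eqref{e-translates}, and let $g=c_W$. We have $c=g\,c_{U\setminus W}$, and by \eqref{e-disjoint} the second factor fixes $\supp_X(g)$ pointwise. So $g$ agrees with $c$ on $\supp_X(g)$, and $gx\in G[D]\,x$ for all $x\in X$.

Next consider the elements
\[\delta_i=\gamma_i\cdot c\gamma_ic^{-1}\cdot c^2\gamma_ic^{-2}=(\gamma_ic)^3\in G[3(n+D)].\]
The three factors are supported in $U$, $cU$ and $c^2U$ respectively, so $\delta_i$ maps $c^kW$ onto $c^k\gamma_iW$ for $k=0,1,2$. The $3m$ sets $c^k\gamma_iW$ are pairwise disjoint. Hence the $3$-cycles $\delta_ig\delta_i^{-1}$ have pairwise disjoint supports in $Z$, and by \eqref{e-disjoint} the sets $\delta_i\supp_X(g)$ are pairwise disjoint. Proposition \ref{p-criterion} now gives
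\[\vol_{L,X}\big(3(4D+5)(n+D)\big)\ge n\,v_{\Asf_U,U}(n).\]
Since $U$ and $D$ do not depend on $n$, Lemma \ref{l-natural} yields $\vol_{L,X}(n)\succcurlyeq nf(n)$.
\end{proof}

\end{document}
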